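\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\numberwithin{equation}{subsection}
\newtheorem{fact}[thm]{}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{scholium}[thm]{Scholium}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{hist}[thm]{Historical note}

\def\Int{\operatorname{Int}}
\def\Bd{\partial}
\def\brep{{\vec b}}
\def\concat{\smallfrown}
\def\e{\varepsilon}
\def\sm{\setminus}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Gs{\mathscr G}
\def\Ts{\mathscr T}

\begin{document}

\title[Free Seifert surfaces and coherent bandwords]
{Free Seifert surfaces, three espaliers, and coherent bandwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudolph identified Hopf-plumbed baskets with the surfaces of homogeneous
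words on one espalier. Here all free Seifert surfaces are identified with
the surfaces of \emph{transparent} words, and three espaliers suffice.
Fibering, incompressibility, and least genus are then equivalent to
combinatorial properties of the word. The fibering criterion holds for all
words on a connected graph of bands exactly when the graph is noncrossing.
\end{abstract}

\maketitle

\section{Introduction; statement of results}\label{intro}

A \emph{bandword} on $n\ge2$ strings is a word $\brep=(b(1),\dots,b(k))$,
$k\ge1$, in the embedded bands $\sigma_{i,j}^{\pm1}$, $1\le i<j\le n$. It
determines a braid $\beta(\brep)$ and a braided Seifert surface $S(\brep)$,
made of $n$ disks and $k$ bands, whose boundary is the closure of
$\beta(\brep)$ about an axis $A$ (see \S\ref{braided}). Regard
$\sigma_{i,j}$ as a chord of a convex $n$-gon. If $\Gs$ is a graph of such
chords on all $n$ vertices, a \emph{$\Gs$-bandword} is one that uses only
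chords of $\Gs$. The graph is \emph{noncrossing} if no two of its chords
cross, and an \emph{espalier} if it is also a tree. A Seifert surface is
\emph{free} if it is connected and its exterior is a handlebody. It is
\emph{taut} if no Seifert surface with the same boundary has larger Euler
characteristic.

For an espalier $\Ts$, a $\Ts$-bandword is \emph{homogeneous} if each chord
of $\Ts$ occurs in it, and with one sign only. Rudolph \cite{Ru01} proved
that the surfaces of such words are precisely the Hopf-plumbed baskets, and
that a $\Ts$-bandword is homogeneous iff its surface is a fiber surface,
iff its surface is connected and incompressible. The following definitions
extend his dictionary from baskets to all free surfaces.

Write $b(s)=\sigma_{i(s),j(s)}^{\e(s)}$, with $s\in\Z/k$. The two
\emph{sides} of $b(s)$ are the set $\{i(s),\dots,j(s)-1\}$ and its
complement in $\Z/n$. Let $(\sim_s)_{s\in\Z/k}$ be the smallest family of
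equivalence relations on $\Z/n$ such that:
\begin{itemize}
\item[(R1)] $i(s)\sim_s j(s)$ if $\e(s)=1$, and $i(s)\sim_{s-1}j(s)$ if
$\e(s)=-1$;
\item[(R2)] for $u,v$ on the same side of $b(s)$, $u\sim_{s-1}v$ iff
$u\sim_s v$.
\end{itemize}
This family is found by fewer than $nk$ mergers of classes. Let $m_s$ be
the number of classes of $\sim_s$ that meet both sides of $b(s)$, and put
$m(\brep):=\sum_s m_s$. Let $\brep^{\,*}$ be $\brep$ read backwards, with
each $\sigma_{i,j}^{\e}$ replaced by $\sigma_{n+1-j,\,n+1-i}^{\e}$. Call
$\brep$
\begin{itemize}
\item \emph{transparent} if for each $u\in\Z/n$ there is an $s$ with
$u\sim_s u+1$;
\item \emph{coherent} if each $\sim_s$ has only one class;
\item \emph{reduced} if $m(\brep)=m(\brep^{\,*})=k$;
\item \emph{shortest} if no conjugate of $\beta(\brep)$ is a product of
fewer than $k$ embedded bands.
\end{itemize}
Coherent words are transparent. So is any word in which every edge of the
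$n$-gon occurs, whatever its signs and its other letters.

\medskip\noindent
\textbf{Main Theorem.} {\itshape
\emph{(1)} A Seifert surface is free iff it is isotopic to $S(\brep)$ for a
transparent bandword $\brep$. One can take
$\brep=\brep_1\concat\brep_2\concat\brep_3$, where each $\brep_r$ is a word
without repeated letters (possibly empty) on an espalier $\Ts_r$, the
letters of $\brep_1$ are positive, and the others are negative.

\emph{(2)} If $\brep$ is transparent, then:
\emph{(A)} $S(\brep)$ is a fiber surface iff $\brep$ is coherent;
\emph{(B)} $S(\brep)$ is incompressible iff $\brep$ is reduced;
\emph{(C)} $S(\brep)$ is taut iff $\brep$ is shortest.

\emph{(3)} An arbitrary bandword $\brep$ is coherent iff $S(\brep)$ is a
fiber surface of a fibration transverse to $A$, iff
$S(\brep\concat\brep)$ is a fiber surface.

\emph{(4)} Let $\Gs$ be a connected graph of chords. The equivalence
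\emph{(A)} holds for every $\Gs$-bandword iff $\Gs$ is noncrossing. In that
case \emph{(C)} also holds for every $\Gs$-bandword whose surface is
connected.}

\medskip
By (4) and Rudolph's theorem, a word on an espalier is coherent iff it is
homogeneous. So (4) removes the hypothesis that the graph be a tree from
his fibering criterion, and shows that the remaining hypothesis is
necessary. Transparency cannot be omitted from any part of (2), and
Rudolph's clause on baskets cannot be kept (\S\ref{limits}).

The closest earlier work concerns fiber surfaces. The positive case of
Rudolph's theorem is developed in \cite{Banfield,BodeTruol}. Closed braids
whose fibration is transverse to the axis were studied by Goldsmith, Morton
and Rampichini \cite{Goldsmith,Morton85,MR,Rampichini}; Morton and
Rampichini describe them by movies of bandwords. Bode
\cite[Theorem 1.4]{Bode} showed that if $S(\brep)$ is a fiber surface and
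every edge of the $n$-gon occurs in $\brep$, then its fibration is
transverse to a braid axis. Bode and Hsueh \cite{BodeHsueh} found such an
axis for every fiber surface produced by Seifert's algorithm. For fiber
surfaces, (1)--(3) give the axis in general, as conjectured in
\cite{BodeHsueh}, but the proof of (1) uses no fibration. Since no two
chords of a triangle cross, the last assertion of (4) extends Bennequin's
theorem \cite{Bennequin} that shortest bandwords on three strings give taut
surfaces.

Conventions and quoted results are in \S\ref{prelims}. In \S\ref{offaxis}
the properties of words are interpreted in $S^3\sm A$, and in
\S\ref{transparency} it is shown that transparency allows $A$ to be
forgotten. The words in (1) are constructed in \S\ref{realization}. The
proof is completed in \S\ref{proof}.

\section{Preliminaries}\label{prelims}

\subsection{Seifert surfaces}\label{seifert}
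Everything is piecewise smooth. A \emph{Seifert surface} is a compact
oriented surface $S\subset S^3$ without closed components. A \emph{lens} on
$S$ is $S\times[0,1]$ with each interval over $\Bd S$ collapsed to a point.
Let $M(S)$ be the closure of the complement of a thin lens about $S$. Its
boundary consists of the positive and negative push-offs $S^+$ and $S^-$,
which meet along $L:=\Bd S$. A connected $S$ is free iff $\pi_1(M(S))$ is a
free group. The following results are used.

\begin{fact}\label{pi1}
\emph{(Loop Theorem; Stallings \cite{Stallings78}.)} A connected Seifert
surface $S$ is incompressible iff both maps $\pi_1(S^\pm)\to\pi_1(M(S))$
are injective. It is a fiber surface, that is, $M(S)$ is a lens with faces
$S^\pm$, iff $\pi_1(S^+)\to\pi_1(M(S))$ is bijective.
\end{fact}

\begin{fact}\label{loop}
\emph{(Loop Theorem with control of crossings,
\cite[Theorem 4.10]{Hempel}.)} Let $F$ be a compact connected surface in
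the boundary of a $3$-manifold $X$, let $N$ be a normal subgroup of
$\pi_1(F)$, and let $J_1,J_2\subset F$ be disjoint simple closed curves.
Suppose a loop in $F$ is null-homotopic in $X$, is not in $N$, and crosses
each $J_r$ at most once. Then some loop in $F$ with these properties bounds
a properly embedded disk in $X$.
\end{fact}

\begin{fact}\label{gabai}
\emph{(Gabai \cite{Gabai83,Gabai85}.)} A Murasugi sum is a fiber surface
iff both summands are, and it is taut if both summands are.
\end{fact}

\begin{fact}\label{wald}
\emph{(Waldhausen \cite{Waldhausen}.)} Two handlebodies of the same genus
in $S^3$, whose exteriors are handlebodies, are ambient isotopic.
\end{fact}

\begin{fact}\label{ms}
\emph{(Meeks--Scott \cite[Theorem 8.1]{MS}.)} Let $F$ be a compact
connected surface with boundary. A smooth action of a finite group on
$F\times[0,1]$ that preserves $F\times\{0,1\}$ is conjugate to one that
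preserves the product structure.
\end{fact}

\subsection{Disjoint surfaces}
The next lemma is well known; the argument is that of \cite{ST,Kakimizu}.

\begin{lem}\label{disjoint}
If a connected Seifert surface $S$ is not taut, there is a Seifert surface
$F$ with $\Bd F=\Bd S=F\cap S$ and $\chi(F)>\chi(S)$.
\end{lem}

\begin{proof}
If $S$ is compressible, compress a push-off and discard any closed
component. Otherwise the exterior $E$ of $L$ is irreducible. Let $F_0$ be a
taut, hence incompressible, Seifert surface for $L$. Working in $E$,
arrange that $S$ and $F_0$ have disjoint boundaries and meet in circles
essential on both.

The lifts $S_j$ of $S$ cut the infinite cyclic cover of $E$ into pieces
$M_j$, with $M_j$ between $S_j$ and $S_{j+1}$. A lift $\widetilde F$ of
$F_0$ is the frontier of a region $Y$ that contains $M_j$ for $j\ll0$ and
misses $M_j$ for $j\gg0$. Put
$$F_j:=(\widetilde F\cap M_j)\cup(S_{j+1}\cap Y)\cup(S_j\sm Y).$$
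Pushed off $S_j\cup S_{j+1}$ into $M_j$, this projects to an oriented
surface that spans $L$ and misses $S$. It has no sphere component, because
the circles of intersection are essential. Moreover
$$\chi(F_j)-\chi(S)=\chi(\widetilde F\cap M_j)+\chi(S_{j+1}\cap Y)
-\chi(S_j\cap Y).$$
These numbers sum to $\chi(F_0)-\chi(S)>0$. Choose $j$ with
$\chi(F_j)>\chi(S)$, and discard the closed components of $F_j$.
\end{proof}

\subsection{Braided surfaces}\label{braided}
Let $A\subset S^3$ be an unknot, and let $t:S^3\sm A\to\R/2\pi\Z$ be its
fibration. The closures $D_t$ of the fibers are the \emph{pages}; each is
identified with a round disk with oriented boundary $A$. Choose points
$p_1,\dots,p_n$ in order along $A$. For $u\in\Z/n$, \emph{gap $u$} is the
arc of $A$ from $p_u$ to $p_{u+1}$.

Given $\brep$, choose times $t_1,\dots,t_k$ in cyclic order. The surface
$S(\brep)$ has a small disk at each $p_u$, which $A$ crosses positively and
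which meets each page in a short \emph{radial arc}. For each $s$ it has a
band along the chord $p_{i(s)}p_{j(s)}$ of $D_{t_s}$. Along this chord the
positive normal makes a half-turn, through the direction of increasing $t$
if $\e(s)=1$ and of decreasing $t$ if $\e(s)=-1$. The points $p_u$ and the
$k$ chords form a spine $K$ of $S(\brep)$, so $\chi(S(\brep))=n-k$. The
sides of $b(s)$ list the gaps on the two sides of its chord. (The disks are
numbered as in \cite{BKL}. The numbering in \cite{Ru01} is the opposite
one, which makes no difference to the theorem proved there.)

Conversely, suppose that a Seifert surface is bounded by a closed braid,
meets $A$ only positively, is tangent to the pages only at nondegenerate
saddles on distinct levels, and meets no regular page in a closed curve.
Then it is some $S(\brep)$, up to an isotopy preserving the pages. The
letters correspond to the saddles, and a letter is positive iff the surface
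and the page have the same co-orientation there
\cite{Bennequin,Ru83,BF}.

\section{Bandwords in the complement of the axis}\label{offaxis}

Throughout this section and the next, $S:=S(\brep)$ and $M:=M(S)$.

\subsection{Folding}
Let \emph{room $s$} be the open $3$-cell between the pages $D_{t_s}$ and
$D_{t_{s+1}}$. Let $c_u\subset S^+$ be a small circle around the initial
point of gap $u$.

\begin{prop}\label{fold}
\emph{(a)} A path in $M$ that lies in room $s$ and joins $c_u$ to $c_v$ is
homotopic in $M\sm A$, with fixed endpoints, to a path in $S^+\sm A$ iff
$u\sim_s v$.

\emph{(b)} Let $S$ be connected. Then $\pi_1(S^+\sm A)\to\pi_1(M\sm A)$ is
surjective iff $\brep$ is coherent, and injective iff $m(\brep)=k$. The map
$\pi_1(S^-\sm A)\to\pi_1(M\sm A)$ is injective iff $m(\brep^{\,*})=k$.

\emph{(c)} The group $\pi_1(M\sm A)$ is free.
\end{prop}

\begin{proof}
Since $A\cup S$ collapses to $A\cup K$, the inclusion of $S^3\sm(A\cup S)$
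in $S^3\sm(A\cup K)$ is a homotopy equivalence. The latter space consists
of the $k$ rooms and $2k$ open disks, namely the two halves of each
$\Int D_{t_s}$. So $M\sm A$ has the homotopy type of the graph $\Gamma$
with vertex set $\Z/k$ and two edges from $s-1$ to $s$, one for each side
of $b(s)$. This gives (c).

The surface $S^+\sm A$ deformation retracts to the graph $\Delta$ formed by
the circles $c_u$ and the push-offs of the chords. Give $c_u$ a vertex
$(u,s)$ in each room $s$. Under the induced map $f:\Delta\to\Gamma$, the
edge from $(u,s-1)$ to $(u,s)$ goes to the edge for the side of $b(s)$
containing $u$. The $s$th chord is pushed off to an arc from $c_{i(s)}$ to
$c_{j(s)}$. This arc lies in room $s$ if $\e(s)=1$ and in room $s-1$ if
$\e(s)=-1$, so $f$ maps it to a vertex.

Collapse these $k$ arcs; this makes the identifications (R1). Then fold, in
the sense of Stallings \cite{Stallings83}: as long as two edges have the
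same image and either the same initial or the same terminal vertex,
identify them. Each identification of vertices so made is forced by (R2),
and when no fold remains (R2) holds. Thus $f$ factors as
$\Delta\to\overline\Delta\to\Gamma$, where the second map is an immersion.
The vertices of $\overline\Delta$ over $s$ are the classes of $\sim_s$, and
the edges ending at them are the nonempty intersections of these classes
with the sides of $b(s)$. Hence $\chi(\overline\Delta)=-m(\brep)$.

By induction on the folds, two vertices identified in $\overline\Delta$ are
joined in $\Delta$ by a path whose image is a null-homotopic loop. The
converse holds because an immersion takes reduced paths to reduced paths.
This is (a).

Let $S$ be connected. The map $\pi_1(\Delta)\to\pi_1(\overline\Delta)$ is a
surjection of free groups of ranks $k+1$ and $m(\brep)+1$, and
$\pi_1(\overline\Delta)\to\pi_1(\Gamma)$ is injective. Finitely generated
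free groups are Hopfian, so $f_*$ is injective iff $m(\brep)=k$. If $\brep$
is coherent, then $\overline\Delta=\Gamma$ and $f_*$ is surjective. If
$f_*$ is surjective, then every path with endpoints in $S^+\sm A$ can be
homotoped into it, and $\brep$ is coherent by (a). Finally, the rotation of
$S^3$ that reverses both $A$ and $t$ carries $-S(\brep)$ to
$S(\brep^{\,*})$.
\end{proof}

\subsection{Length}
The following count is in the spirit of \cite{Bennequin,BF}.

\begin{lem}\label{count}
If a closed $n$-string braid $L$ bounds a Seifert surface $F$ that meets
$A$ transversely in exactly $n$ points, then the braid is conjugate to a
product of at most $n-\chi(F)$ embedded bands.
\end{lem}

\begin{proof}
All $n$ points are positive, since $L$ links $A$ exactly $n$ times. Make
$F$ radial near $A$, and make $t$ a Morse function on $F\sm A$ with
distinct critical values. A regular page meets $F$ in $n$ arcs, each
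joining $L$ to $A$, and in circles. Each circle bounds a disk in the page
that misses the arcs.

Call a saddle \emph{essential} if it involves two different arcs. Passing
any other critical point does not change the isotopy class of the system of
arcs in the page punctured by $L$. At an essential saddle, two arcs are
surgered along a path in the disk complementary to all the arcs, and by
orientability the path meets both from the positive side or both from the
negative side. So the change is that produced by one letter
$\sigma_{i,j}^{\pm1}$. A system of arcs determines the identification of
the punctured page with a standard one, up to isotopy rel $A$. Hence the
braid is conjugate to a product of $k'$ embedded bands, where $k'$ is the
number of essential saddles.

Now $n-\chi(F)$ is the number of saddles less the number of local extrema.
It remains to show that there are at least as many inessential saddles as
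extrema. Form the graph whose edges are the one-parameter families of
circles, and whose vertices are the critical points at their ends. Let a
component have $c$ extrema, $a$ saddles between an arc and a circle, and
$d$ saddles involving only circles. These vertices have valence $1$, $1$
and $3$, so $c+a\le d+2$. As $F$ has no closed component, $a\ge1$. Thus
$c\le d+1\le d+a$.
\end{proof}

\section{Transparency}\label{transparency}

\subsection{Shadow disks}
Let $X$ be a compact connected orientable $3$-manifold whose boundary is
divided by a closed $1$-manifold $L$ into connected surfaces $R_+$ and
$R_-$. Let $a=a_1\cup\dots\cup a_n$ be a union of disjoint proper arcs from
$\Int R_+$ to $\Int R_-$. A \emph{shadow disk} for $a_u$ is an embedded
disk that misses the other arcs, has interior in $\Int X$, and is bounded
by $a_u$ and an arc of $\Bd X$ crossing $L$ once.

\begin{lem}\label{shadow}
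Suppose that each $a_u$ has a shadow disk.

\emph{(a)} The group $\pi_1(X)$ is isomorphic to a free factor of
$\pi_1(X\sm a)$. For $R=R_\pm$, the map $\pi_1(R\sm a)\to\pi_1(X\sm a)$ is
injective (resp., surjective) iff $\pi_1(R)\to\pi_1(X)$ is.

\emph{(b)} A proper surface in $X$ with boundary $L$ is isotopic to one
with boundary $L$ that meets each $a_u$ once, transversely.

\emph{(c)} If $X$ is a lens with faces $R_\pm$, then its product structure
can be chosen so that each $a_u$ is vertical.
\end{lem}

\begin{proof}
Slide $a_1$ across its shadow disk until it is a small arc around $L$. This
is done by an isotopy of $X$ that preserves $R_\pm$ and fixes the other
arcs, so these still have shadow disks. Repeat with $a_2,\dots,a_n$. In the
end the arcs cut off disjoint small half-disks transverse to $L$. Now (b)
and (c) are clear. Removing one such arc multiplies $\pi_1(X)$ and
$\pi_1(R)$ freely by the same infinite cyclic group, generated by its
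meridian. So the map for $X\sm a$ is the free product of the map for $X$
with the identity of a free group of rank $n$, and (a) follows.
\end{proof}

\subsection{Forgetting the axis}
Take $X=M$ and $R_\pm=S^\pm$, and let $a_u$ be the part of gap $u$ in $M$.

\begin{lem}\label{hasshadow}
If $\brep$ is transparent, then $S$ is connected and each $a_u$ has a
shadow disk.
\end{lem}

\begin{proof}
Connectedness follows from \ref{fold}(a). Let $M'$ be $M$ less open tubes
about the arcs, and let $\gamma_v\subset\Bd M'$ be the middle meridian of
the tube about $a_v$. Suppose $u\sim_s u+1$. In a page of room $s$,
consider the following path on $\Bd M'$. It starts on $c_u$, runs along the
tube about $a_u$ to $S^-$, goes out along the negative side of the radial
arc at $p_{u+1}$, crosses $L$, and returns along the positive side of that
arc to $c_{u+1}$.

By \ref{fold}(a), a path in $S^+$ closes it up to a loop $\ell$ that is
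null-homotopic in $M'$. The loop crosses $\gamma_u$ once, crosses one
component $J$ of $L$ once, and misses the other components of
$L\cup\bigcup_v\gamma_v$. Cut $\Bd M'$ along those other components, and
apply \ref{loop} to the piece containing $\ell$, with curves $\gamma_u$ and
$J$, and with $N$ the group of loops crossing $\gamma_u$ an even number of
times. The boundary of the resulting disk crosses $\gamma_u$ exactly once.
Since $L\cup\bigcup_v\gamma_v$ separates $\Bd M'$, it also crosses $J$
exactly once. After an isotopy it runs once along the tube about $a_u$ and
misses the other tubes. Extend the disk across that tube to $a_u$.
\end{proof}

Call $S$ \emph{improvable} if there is a Seifert surface $F$ with
$\Bd F=\Bd S=F\cap S$ and $\chi(F)>\chi(S)$ that meets $A$ transversely in
exactly $n$ points. By \ref{count}, $\brep$ is then not shortest.

\begin{thm}\label{dictionary}
If $\brep$ is transparent, then $S$ is free, and the equivalences
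\emph{(A)}, \emph{(B)}, \emph{(C)} of the Main Theorem hold. If $S$ is not
taut, it is improvable.
\end{thm}

\begin{proof}
By \ref{hasshadow}, Lemma \ref{shadow} applies. By \ref{fold}(c) and
\ref{shadow}(a), $\pi_1(M)$ is free. Next, (B) follows from \ref{pi1},
\ref{shadow}(a) and \ref{fold}(b). The same results give (A), because a
coherent word has $m_s=1$ for all $s$, and hence $m(\brep)=k$.

If $\brep$ is not shortest, a shorter word gives a Seifert surface for $L$
with larger Euler characteristic. If $S$ is not taut, it is improvable by
\ref{disjoint} and \ref{shadow}(b), so $\brep$ is not shortest. This proves
(C).
\end{proof}

\section{Free surfaces on three espaliers}\label{realization}

Let $S$ be a free Seifert surface with first Betti number $\mu$. If
$\mu=0$, then $S$ is the surface of the coherent word $(\sigma_{1,2})$; so
let $\mu\ge1$. Let $V$ be a thin lens on the positive side of $S$, with
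faces $S$ and $S'$. Then $H:=\Bd V=S\cup S'$ is a Heegaard surface of genus
$\mu$. The plan is to put the axis on $H$, and then to tilt $H$ across it.

\subsection{Three pages}
Write $S^3=\R^3\cup\infty$, let $A$ be the $x$-axis together with $\infty$,
and let $t=\arg(y+\sqrt{-1}\,z)$. In the page $D_{3\pi/4}$ choose $\mu$
half-annuli side by side, each with both ends on $A$. Attach to the
half-space $\{z\le0\}$ a thin $1$-handle along the underside of each
half-annulus. Its two feet fill the wedge between $D_{3\pi/4}$ and $D_\pi$
near the two ends, and have sloping sides. The result is a standard
handlebody. By \ref{wald} we may assume that $V$ is its exterior. Then $H$
contains $A$, and $H$ lies in $D_0\cup D_{3\pi/4}\cup D_\pi$ except for
$\mu$ disjoint disks, formed by the sides and undersides of the handles.

\begin{lem}\label{threepages}
After an isotopy preserving $V$, the axis meets $S$ in $n\ge2$ proper arcs,
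which cut $S$ into disks. Each of these \emph{pieces} lies in one of the
pages $D_0$, $D_{3\pi/4}$, $D_\pi$ and adjoins at least two of the arcs.
Pieces in the same page are disjoint.
\end{lem}

\begin{proof}
Take a bouquet of circles as a spine of $S$. By an isotopy of $H$, push it
off the $\mu$ exceptional disks, and make it transverse to $A$ with its
vertex off $A$. By finger moves that avoid those disks, make each circle
cross $A$. Then $A$ cuts the spine into trees, each with at least two ends.
Shrink $S$ in $H$ to a thin regular neighborhood of the spine. Each arc of
$S\cap A$ adjoins one piece in $D_0$ and one in another page, which gives
the last assertion.
\end{proof}

Near $A$, replace $x$ by a coordinate in $\R/2\pi\Z$, retaining $y$ and
$z$. We may assume that there
$$V=\{z\ge\kappa(x)\min(y,0)\},\qquad S=H\cap\{\cos nx\ge0\},$$
where the function $\kappa$ is constantly $0$ or constantly $-1$ on each
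arc of $S\cap A$.

\subsection{Tilting}
Choose $0<\eta\ll\rho\ll1$. Over the strip $|y|\le\rho$, move $H$ to the
graph
\begin{equation}\label{tilt}
z=\kappa(x)\min(y,0)-\eta\sin nx .
\end{equation}
Now $A$ meets $S$ positively, at the $n$ points $p_u$ where $nx=2\pi u$.
The line $y=0$ of the strip meets $S$ in radial arcs of the pages
$D_{\pm\pi/2}$. On each component of the rest of $S$ over the strip,
$$\tan t=\text{const}-\eta\,y^{-1}\sin nx .$$
So $t$ has no critical point on $S$ over the strip, and it increases along
$\Bd S$ there.

Consider a piece in the page $D_\tau$ that adjoins $r$ arcs. Its part $P$
outside the strip is a $2r$-gon, whose sides lie alternately in $\Bd S$ and
over $|y|=\rho$. On each side of the second kind, \eqref{tilt} prescribes
$t-\tau$. It decreases, in the direction of $\Bd P$, from a small positive
to a small negative value. Extend $t$ so that it increases along the sides
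in $\Bd S$. Up to reparametrization, $t-\tau$ on $\Bd P$ is then the
function $\operatorname{Re}w^r$ on the unit circle. Extend it over $P$ as a
generic small perturbation of $\operatorname{Re}w^r$, with $r-1$
nondegenerate saddles and no other critical points. Move $P$ transversely
to the pages so that $t$ takes these values. For small $\eta$ all this is a
small isotopy of $S$, and it extends to $H$ and $V$. Keep the same names
for the moved objects.

\begin{thm}\label{realize}
The surface $S$ is now $S(\brep)$ for a transparent word
$\brep=\brep_1\concat\brep_2\concat\brep_3$ of the form stated in part
\emph{(1)} of the Main Theorem.
\end{thm}

\begin{proof}
The boundary of $S$ is a closed braid, and the only tangencies with pages
are saddles, which may be put on distinct levels. The radial arcs over
$y=0$ cut $S$ into disks on which $t$ is real-valued and has no interior
extremum. So no regular page meets $S$ in a closed curve, and $S=S(\brep)$
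by \S\ref{braided}.

The saddles occur at times near $0$, $3\pi/4$ and $\pi$, and give the words
$\brep_1$, $\brep_2$ and $\brep_3$. The positive normal of $S$ points into
$V$. This is the direction of increasing $t$ on the pieces from $D_0$, and
of decreasing $t$ on the others, so the signs are as stated. The core of
each band runs from a saddle to two of the points $p_u$, inside a single
piece. The cores are disjoint except at their ends. Those in one piece form
no cycle, because they belong to a spine of $S$ and the piece is a disk.
Hence, by \ref{threepages}, the chords of each $\brep_r$ are distinct and
form a noncrossing forest. Adding suitable edges of the $n$-gon extends
this forest to an espalier $\Ts_r$.

For transparency, look at the plane $y=0$, which $H$ meets near $A$ in the
curve $z=-\eta\sin nx$. The axis meets $V$ in the $n$ arcs where
$\sin nx\ge0$. The region between such an arc and the curve below it lies
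in $V$, and its lower boundary crosses $\Bd S$ once, where $\cos nx=0$. So
these arcs have shadow disks in $V$. Since $\pi_1(S)\to\pi_1(V)$ is
surjective, so is $\pi_1(S\sm A)\to\pi_1(V\sm A)$, by \ref{shadow}(a). Thus
any path in $V\sm A$ with endpoints on $S$ is homotopic in $V\sm A$ to a
path on $S$.

In the page $D_{\pi/2}$, a path running just above both $A$ and the curve
joins the positive side of the disk at $p_u$ to that of the disk at
$p_{u+1}$. It lies in $V\sm A$. By \ref{fold}(a), $u\sim_s u+1$ for every
$u$, where $s$ is the room containing $\Int D_{\pi/2}$.
\end{proof}

\begin{hist}
Drawing the axis on a surface that carries the link, and then resolving the
intersections, goes back to Morton's threadings \cite{Morton86}. It also
underlies the mutual arc presentations of \cite{BodeHsueh}. In both, the
construction starts from a plane diagram; here a Heegaard surface takes the
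place of the plane. Three-page positions of links were studied by Dynnikov
\cite{Dynnikov}. Folding was used to detect fibers among state surfaces in
\cite{GP}.
\end{hist}

\section{Proof of the Main Theorem}\label{proof}

Parts (1) and (2) follow from \ref{dictionary} and \ref{realize}.

\subsection{Arbitrary bandwords}

\begin{thm}\label{square}
For any bandword $\brep$, the following are equivalent:
\emph{(i)} $\brep$ is coherent;
\emph{(ii)} $S(\brep)$ is a fiber surface of a fibration transverse to $A$;
\emph{(iii)} $S(\brep\concat\brep)$ is a fiber surface.
\end{thm}

\begin{proof}
A coherent word is transparent, so (i) implies (ii) by \ref{dictionary},
\ref{hasshadow} and \ref{shadow}(c). If (ii) holds, then $M\sm A$
deformation retracts to $S^+\sm A$, and (i) follows from \ref{fold}(b).

The smallest family of relations for $\brep\concat\brep$ is unique, hence
invariant under $s\mapsto s+k$. It is therefore the family for $\brep$
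taken twice. So $\brep$ is coherent iff $\brep\concat\brep$ is, and in
particular (i) implies (iii).

Assume (iii). The surface $S(\brep\concat\brep)$ may be taken invariant
under the half-turn about $A$. This involution acts on the complementary
product and preserves each of its ends. By \ref{ms}, its fixed arcs are
vertical in some product structure. So $\brep\concat\brep$ satisfies (ii),
and is coherent.
\end{proof}

\subsection{Noncrossing graphs}

\begin{thm}\label{noncrossing}
Let $\brep$ be a bandword whose chords do not cross. Then $S(\brep)$ is a
fiber surface iff $\brep$ is coherent. If $S(\brep)$ is connected, then it
is taut iff $\brep$ is shortest.
\end{thm}

\begin{proof}
Let $S:=S(\brep)$. Coherent words give fiber surfaces, fiber surfaces are
connected, and words with taut surfaces are shortest. So it suffices to
assume $S$ connected and to prove two assertions by induction on $n$: if
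$S$ is a fiber surface then $\brep$ is coherent, and if $S$ is not taut
then it is improvable. If every edge of the $n$-gon occurs, as it does when
$n=2$, then $\brep$ is transparent and \ref{dictionary} applies.

Suppose the edge $\{u,u+1\}$ does not occur. Let $v$ be the first vertex in
the cyclic order $u+1,u+2,\dots$ that is joined to $u$ by a chord of
$\brep$. No chord crosses the segment from $p_v$ to the midpoint of gap
$u$: such a chord would either cross $p_up_v$ or contradict the choice of
$v$. The copies of this segment in all pages form a sphere, which may be
taken to meet $S$ exactly in the disk $Z$ at $p_v$. It bounds balls $B_1$
and $B_2$, each meeting $A$ in an unknotted arc. Thus $S$ is a Murasugi sum
of the connected braided surfaces $S_r:=S\cap B_r=S(\vec c_r)$, where
$\vec c_r$ has $n_r$ strings, $2\le n_r<n$, and $n_1+n_2=n+1$. In the same
way, $S(\brep\concat\brep)$ is a Murasugi sum of the surfaces
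$S(\vec c_r\concat\vec c_r)$.

If $S$ is a fiber surface, so are $S_1$ and $S_2$, by \ref{gabai}. By
induction the $\vec c_r$ are coherent. By \ref{square} and \ref{gabai},
$S(\brep\concat\brep)$ is a fiber surface, and so $\brep$ is coherent.

If $S$ is not taut, then by \ref{gabai} one summand, say $S_1$, is not
taut. By induction it is improvable; let $F_1$ be a surface that shows
this. An isotopy of $(S^3,A)$ fixing $S_1$ flattens $B_2$ to a thin lens on
$Z$. So we may assume that $\Int F_1$ misses $B_2$. Then
$F:=F_1\cup(S_2\sm Z)$ is a Seifert surface for $\Bd S$. It meets $A$ in
$n_1+n_2-1=n$ points, and
$$\chi(F)=\chi(F_1)+\chi(S_2)-1>\chi(S).$$
Where $F$ parts from $S$, it always leaves on the side from which $B_1$
abuts $Z$. Pushing the common part off to that side shows that $S$ is
improvable.
\end{proof}

\begin{prop}\label{crossing}
If a connected graph $\Gs$ has two crossing chords, then there is a
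$\Gs$-bandword that is not coherent and whose surface is a disk.
\end{prop}

\begin{proof}
Let $e$ and $f$ cross. Choose a spanning tree of $\Gs$ containing both, and
order its chords. For a choice $\e=(\e_g)$ of signs on the chords $g$ of
the tree, let $\brep_\e$ list them in that order with those signs. Each
$S(\brep_\e)$ is a disk. Suppose that every $\brep_\e$ is coherent. By
\ref{square}, each $S(\brep_\e\concat\brep_\e)$ is a fiber surface, so its
Seifert matrix is unimodular.

The two bands over $g$ carry the core $C_g$ of a Hopf annulus, and the
curves $C_g$ form a basis of the first homology. Changing $\e_g$ twists
bands traversed by $C_g$ alone. So the Seifert matrix is
$N-\operatorname{diag}(\e)$, where $N$ has zero diagonal and does not
depend on $\e$.

Its determinant $p(\e)$ has degree one in each variable. The coefficient of
$\prod_g\e_g$ is $\pm1$, and it is also the mean of $p(\e)\prod_g\e_g$ over
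all choices of signs. Since $|p(\e)|=1$ for each choice, it follows that
$p=\pm\prod_g\e_g$. The other coefficients of $p$ are, up to sign, the
principal minors of $N$, so these all vanish. But the chords $e$ and $f$
cross and their bands alternate in time, so $C_e$ and $C_f$ are disjoint
and have linking number $\pm1$. The corresponding $2\times2$ minor is $-1$,
a contradiction.
\end{proof}

Theorem \ref{square} is part (3) of the Main Theorem, and \ref{noncrossing}
and \ref{crossing} give part (4).

\subsection{Limits of the Main Theorem}\label{limits}
The next result explains why fibering and incompressibility need separate
criteria outside Rudolph's setting.

\begin{scholium}
If a connected graph $\Gs$ is not an espalier, then some $\Gs$-bandword
surface is connected and incompressible but is not a fiber surface.
\end{scholium}

\begin{proof}
The surface of a positive word is taut by Bennequin's inequality
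\cite{Bennequin}, hence incompressible. If chords $e$ and $f$ cross, take
the positive word $(e,f,e,f)$ followed by the other chords of a spanning
tree containing them. Its Seifert matrix
$\left(\begin{smallmatrix}-1&\pm1\\ \pm1&-1\end{smallmatrix}\right)$ is
singular.

Otherwise $\Gs$ contains a convex $r$-gon with $r\ge3$. The word
$(\sigma_{1,2},\sigma_{2,3},\dots,\sigma_{r-1,r},\sigma_{1,r})$ on its
vertices is transparent and not coherent, since the only nontrivial class
of $\sim_s$ is $\{s,s+1\}$. So its surface is not a fiber surface.
Attaching each remaining vertex by one positive band does not change the
isotopy type.
\end{proof}

\begin{remarks}
(1) Transparency cannot be omitted from (2)(A), by \ref{crossing}. The
smallest example, $(\sigma_{1,3},\sigma_{2,4},\sigma_{2,3})$, is up to
conventions Morton's non-exchangeable braid \cite{Morton85}. It cannot be
omitted from (2)(C), because some knots of braid index $4$ have no taut
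braided surface on four strings \cite{HS}.

(2) Nor can it be omitted from (2)(B), even for noncrossing chords. Let
$$\brep=(\sigma_{3,4},\sigma_{5,6},\sigma_{4,6},\sigma_{4,5},
\sigma_{3,4}^{-1},\sigma_{2,3},\sigma_{1,3},\sigma_{1,2}).$$
The nontrivial classes of $\sim_1,\dots,\sim_8$ are
$$12|345,\ \ 12|34|56,\ \ 12|35|46,\ \ 12|345,\ \ 12|45,\ \ 23|45,\ \
13|45,\ \ 12|45.$$
So $(m_s)=(1,1,2,1,0,1,1,1)$ and $m(\brep)=8$. As $\brep^{\,*}$ is a cyclic
permutation of $\brep$, the word is reduced. But $S(\brep)$ is a
boundary-connected sum of three annuli, one of them unknotted and
untwisted, so it is compressible.

(3) Fiber surfaces are free, so each is the surface of a coherent word.
Some fiber surfaces are not Hopf-plumbed \cite{MM}. Hence coherence does
not imply that $S(\brep)$ is a Hopf-plumbed basket.

(4) One espalier does not suffice in part (1) of the Main Theorem, since by
Rudolph's theorem the only fiber surfaces it yields are baskets. Whether
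two suffice is left open.
\end{remarks}

\end{document}
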